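\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\def\K{{\mathbb K}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\mN{{\mathcal N}}
\def\mO{{\mathcal O}}
\def\mU{{\mathcal U}}
\def\tA{{\widetilde A}}
\def\tB{{\widetilde B}}
\def\tX{{\widetilde X}}
\def\dv{{\underline{\dim}\,}}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\newtheorem{remark}[proposition]{Remark}

\title[Non-reduced quiver Grassmannians]{Non-reduced quiver Grassmannians of Dynkin type and intersections of two Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
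We show that a quiver Grassmannian of a Dynkin quiver need not be reduced. Examples exist in each of the series $A$, $D$, $E$ and in every characteristic, and in type $A$ the nilpotency order of the nilradical is unbounded. We deduce that the intersection of two Schubert varieties in an ordinary Grassmannian can be non-reduced at a point where both are smooth. We also obtain non-reduced linear degenerations of the complete flag variety.
\end{abstract}

\maketitle

\section{Introduction}

The quiver Grassmannian $\Gr_e(M)$ is the projective scheme of subrepresentations of dimension vector $e$ in a representation $M$ of a quiver $Q$. These schemes were used in \cite{Schofield} to study general representations, and their Euler characteristics are the coefficients of cluster variables \cite{CC}. An introduction to the subject can be found in \cite{Lectures}.

For arbitrary quivers there are no restrictions on the geometry, since every projective variety is a quiver Grassmannian \cite{Reineke}. A double point occurs already for the Kronecker quiver. Dynkin quivers behave much better. For instance, all their quiver Grassmannians have cellular decompositions \cite{CEFR}.

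It is natural to ask whether a quiver Grassmannian of a Dynkin quiver is always reduced. The answer is positive in several cases. If $M$ is rigid, then $\Gr_e(M)$ is smooth \cite{CR}. If $P$ is projective and $I$ is injective, then $\Gr_{\dv P}(P\oplus I)$ is a reduced local complete intersection \cite{CFR}. The flat linear degenerations of the flag variety are reduced as well \cite{CFFFR}. To our knowledge, the general question has remained open, even for the equioriented quiver of type $A$.

There is a parallel question about Schubert varieties. The intersection of two of them is reduced if they are defined by the same flag \cite{Ramanathan} or by opposite flags (see \cite[Chapter 2]{BK}). Intersections for flags in intermediate relative positions appear in the geometric Littlewood--Richardson rule \cite{Vakil}. We do not know of an earlier example in which such an intersection is non-reduced.

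Here we answer both questions in the negative. We find systems of bilinear equations inside affine charts of quiver Grassmannians. We then choose a system that is satisfied by a non-zero tensor, but by no non-zero decomposable tensor, and this produces nilpotents.

The existence of such systems is a known phenomenon in quantum satisfiability. Decomposable solutions were studied in \cite{LLMSS}, and the quantum Lov\'asz local lemma \cite{AKS} gives tensor solutions in a range where no decomposable ones exist. The estimate that we use is a version, for symmetric powers, of the quantum Shearer bound \cite{Shearer,SMLM}. We prove it directly, following the recursion for the matching polynomial from \cite{HL}.

\subsection{The scheme structure}
We work over an algebraically closed field $\K$ of arbitrary characteristic. Quivers are finite and representations are finite dimensional. A morphism from a scheme $T$ to $\Gr_e(M)$ is a collection of subbundles $U_i\subset M_i\otimes\mO_T$ of rank $e_i$, one for each vertex $i$, such that $M_\alpha(U_s)\subset U_t$ for each arrow $\alpha\colon s\to t$. The tangent space at a closed point $U$ is $\Hom(U,M/U)$ (see \cite{Schofield,CR}). The nilradical of the structure sheaf of a scheme $X$ is denoted by $\mN(X)$.

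\subsection{Non-reduced quiver Grassmannians}
Our main result is the following.

\begin{theorem}\label{theorem:main}
Let $Q$ be a quiver with any orientation of type $A_n$ with $n\ge 31$, of type $D_n$ with $n\ge 10$, or of type $E_6$, $E_7$, $E_8$. Then there exist a representation $M$ of $Q$ and a dimension vector $e$ such that $\Gr_e(M)$ is not reduced.
\end{theorem}

In type $A$ the nilpotent structure can be arbitrarily deep.

\begin{theorem}\label{theorem:order}
Let $k\ge 1$ and let $Q$ be a quiver with any orientation of type $A_n$, where $n\ge 64k^2-1$. Then $\mN(\Gr_e(M))^k\ne 0$ for some $M$ and $e$.
\end{theorem}

\begin{remark}
Quiver Grassmannians of Dynkin quivers are generically reduced (Proposition \ref{proposition:generic}). So in all these examples the nilpotents come from embedded components.
\end{remark}

\subsection{Intersections of two Schubert varieties}
Let $\Gr(a,b)$ be the Grassmannian of $a$-dimensional subspaces of $\K^b$. A Schubert variety is the closure of an orbit of a Borel subgroup of $GL_b$, with its reduced structure. In the next theorem the two varieties belong to different Borel subgroups.

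\begin{theorem}\label{theorem:Schubert}
For every $k\ge 1$ there are two Schubert varieties $X,X'$ in a Grassmannian and a point $p$, at which both are smooth, such that the scheme-theoretic intersection satisfies $\mN(X\cap X')_p^k\ne 0$. For $k=1$ this happens in $\Gr(47,95)$.
\end{theorem}

\subsection{Linear degenerations of the flag variety}
Let $f=(f_1,\ldots,f_{n-1})$ be a sequence of endomorphisms of $\K^{n+1}$. The linear degeneration $Fl^f_{n+1}$ of \cite{CFFFR} is the scheme of tuples $(U_1,\ldots,U_n)$ of subspaces of $\K^{n+1}$ with $\dim U_i=i$ and $f_i(U_i)\subset U_{i+1}$. If all $f_i$ are invertible, then it is the complete flag variety.

\begin{theorem}\label{theorem:degenerations}
For every sufficiently large $n$ there exists $f$ such that $Fl^f_{n+1}$ is not reduced.
\end{theorem}

\subsection{Question}
A connected quiver that is not Dynkin always has a non-reduced quiver Grassmannian (Remark \ref{remark:Euclidean}). So Theorem \ref{theorem:main} leaves only finitely many connected quivers for which all quiver Grassmannians could be reduced. We do not claim that the bounds $31$ and $10$ are optimal.

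\begin{question}
What are the smallest values of $n$ for which types $A_n$ and $D_n$ have a non-reduced quiver Grassmannian?
\end{question}

\subsection{Organization of the paper}
Section \ref{section:chart} reduces Theorems \ref{theorem:main} and \ref{theorem:order} to a statement about bilinear equations. We study these equations in section \ref{section:bilinear}, and we finish the proofs of the two theorems in section \ref{section:proof of main}. Theorems \ref{theorem:Schubert} and \ref{theorem:degenerations} are derived in sections \ref{section:proof of Schubert} and \ref{section:proof of degenerations}. Section \ref{section:generic} treats generic reducedness.

\section{An affine chart of $\Gr_e(M)$}\label{section:chart}

The goal of this section is Proposition \ref{proposition:chart}. The quiver $Q$ is arbitrary here.

\subsection{Bilinear systems}
Let $m,r,d,d'$ be positive integers. A \emph{bilinear system of type $(m,r,d,d')$} consists of vector spaces $V_1,\ldots,V_m,W_1,\ldots,W_m$ and bilinear maps
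$$
\beta_{ij}\colon V_i\times W_j\to\K^r,\qquad 1\le i,j\le m,
$$
where $\dim W_m=d'$ and the other $2m-1$ spaces have dimension $d$. We call the system \emph{unsolvable} if in every solution of the equations
\begin{gather}\label{system}
\beta_{ij}(v_i,w_j)=0,\qquad 1\le i,j\le m,
\end{gather}
at least one of the vectors $v_i\in V_i$, $w_j\in W_j$ is zero.

Let $R$ be the ring of polynomial functions on $\prod_iV_i\times\prod_jW_j$ modulo the ideal generated by the $rm^2$ scalar equations \eqref{system}. It is graded by $\Z^{2m}$. We write $R_{[k]}$ for its component of multidegree $(k,\ldots,k)$.

An \emph{$(m,r)$-family} is a collection of representations $A_1,\ldots,A_m,B_1,\ldots,B_m$ of $Q$ such that for all $i,j$
$$
\dim\Hom(A_i,A_j)=\dim\Hom(B_i,B_j)=\delta_{ij},\qquad\dim\Ext^1(A_i,B_j)=r.
$$
No condition is imposed on $\Hom(B_j,A_i)$.

\begin{proposition}\label{proposition:chart}
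Suppose that $Q$ has an $(m,r)$-family and that there is an unsolvable system of type $(m,r,d,d')$ with $R_{[k]}\ne 0$. Then there are a representation $M$ and a point $K\in\Gr_e(M)$ such that $\mN(\Gr_e(M))_K^k\ne 0$. Moreover, $K$ and $M/K$ are direct sums of copies of the $A_i$ and the $B_j$.
\end{proposition}

\subsection{The construction of $M$}\label{subsection:construction}
For representations $X$ and $Y$ put
$$
C^0(X,Y)=\bigoplus_i\Hom_\K(X_i,Y_i),\qquad C^1(X,Y)=\bigoplus_{\alpha\colon s\to t}\Hom_\K(X_s,Y_t).
$$
The map $\partial\colon C^0(X,Y)\to C^1(X,Y)$ given by $(\partial f)_\alpha=Y_\alpha f_s-f_tX_\alpha$ has kernel $\Hom(X,Y)$ and cokernel $\Ext^1(X,Y)$ (see \cite{CB}). Let
$$
A=\bigoplus_iA_i,\quad B=\bigoplus_jB_j,\quad\tA=\bigoplus_iA_i\otimes V_i,\quad\tB=\bigoplus_jB_j\otimes W_j^*.
$$
By the definition of an $(m,r)$-family,
\begin{gather}\label{homs}
\Hom(A_i,\tA)=V_i,\qquad\Hom(\tB,B_j)=W_j.
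\end{gather}
Identify $\Ext^1(A_i,B_j)$ with $\K^r$ and lift $\beta_{ij}$ to a bilinear map with values in $C^1(A_i,B_j)$. Together these lifts form an element
$$
\xi\in\bigoplus_{i,j}C^1(A_i,B_j)\otimes V_i^*\otimes W_j^*=C^1(\tA,\tB).
$$
If we regard $v\in V_i$ and $w\in W_j$ as homomorphisms by \eqref{homs}, then
\begin{gather}\label{class}
[w\xi v]=\beta_{ij}(v,w)\in\Ext^1(A_i,B_j).
\end{gather}

Let $K=A\oplus\tB$ and $L=\tA\oplus B$. Extend $\xi$ by zero to an element of $C^1(L,K)$ and define $M$ by
$$
M_i=K_i\oplus L_i,\qquad M_\alpha=\begin{pmatrix}K_\alpha&\xi_\alpha\\0&L_\alpha\end{pmatrix}.
$$
Then $K$ is a subrepresentation of $M$ with quotient $L$. We put $e=\dv K$.

\subsection{The equations of the chart}
Let $\mU\subset\Gr_e(M)$ be the open subscheme of subrepresentations that are graphs of elements $h\in C^0(K,L)$. The graph of $h$ is preserved by $M_\alpha$ if and only if $L_\alpha h_s=h_t(K_\alpha+\xi_\alpha h_s)$, and this is true over any $\K$-algebra. So $\mU$ is the closed subscheme of $C^0(K,L)$ defined by $\partial h=h\xi h$. The point $K$ corresponds to $h=0$.

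Split $h$ into the blocks
$$
c\in C^0(\tB,\tA),\quad x_i\in C^0(A_i,\tA),\quad y_j\in C^0(\tB,B_j),\quad z_{ij}\in C^0(A_i,B_j).
$$
The equations of $\mU$ become
\begin{gather}\label{equations}
\partial c=c\xi c,\qquad\partial x_i=c\xi x_i,\qquad\partial y_j=y_j\xi c,\qquad\partial z_{ij}=y_j\xi x_i.
\end{gather}
The matrix entries of each of the $2m$ blocks $x_i,y_j$ generate an ideal of $\mO_\mU$. Let $J$ be the product of these $2m$ ideals.

\begin{lemma}\label{lemma:nilpotent}
If the system is unsolvable, then $J\subset\mN(\mU)$ in a neighbourhood of $K$.
\end{lemma}
\begin{proof}
Let $Z$ be the closed subset of
$$
C^0(\tB,\tA)\times\prod_i\P\big(C^0(A_i,\tA)\big)\times\prod_j\P\big(C^0(\tB,B_j)\big)
$$
defined by the conditions
$$
\partial x_i=c\xi x_i,\qquad\partial y_j=y_j\xi c,\qquad y_j\xi x_i\in\partial C^0(A_i,B_j)
$$
for all $i,j$. The image $D$ of $Z$ in $C^0(\tB,\tA)$ is closed, because the other factors are projective. By \eqref{homs} and \eqref{class}, a point of $Z$ with $c=0$ would give a solution of \eqref{system} in which all vectors are non-zero. Hence $0\notin D$, and the condition $c\notin D$ defines an open neighbourhood of $K$ in $\mU$.

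By \eqref{equations}, at each closed point of this neighbourhood one of the blocks $x_i,y_j$ is zero. Thus the sections of $J$ vanish at all closed points of the neighbourhood, so they are nilpotent there.
\end{proof}

\begin{lemma}\label{lemma:nonzero}
If $R_{[k]}\ne 0$, then the stalk of $J^k$ at $K$ is non-zero.
\end{lemma}
\begin{proof}
Let $v_i\in V_i\otimes R$ and $w_j\in W_j\otimes R$ be the tautological vectors. They satisfy \eqref{system}. So by \eqref{class} the element $w_j\xi v_i$ lies in $\partial C^0(A_i,B_j)\otimes R$. Choose a linear section $\sigma_{ij}\colon\partial C^0(A_i,B_j)\to C^0(A_i,B_j)$ of the map $\partial$. Then
$$
c=0,\qquad x_i=v_i,\qquad y_j=w_j,\qquad z_{ij}=\sigma_{ij}(w_j\xi v_i)
$$
is a solution of \eqref{equations} over $R$. It defines a morphism $\Spec R\to\mU$ that sends the origin to $K$.

Under this morphism the entries of $x_i$ and $y_j$ pull back to spanning sets of $V_i^*$ and $W_j^*$. Hence the pull-back of $J^k$ generates the ideal $R_{[k]}R$. A non-zero homogeneous element of $R$ is not annihilated by any element with a non-zero constant term. So this ideal remains non-zero in the local ring of the origin, and the lemma follows.
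\end{proof}

Lemmas \ref{lemma:nilpotent} and \ref{lemma:nonzero} together prove Proposition \ref{proposition:chart}.

\section{Bilinear equations}\label{section:bilinear}

Here we give numerical conditions for the two properties of a system required in Proposition \ref{proposition:chart}.

\subsection{Unsolvable systems}

\begin{lemma}\label{lemma:unsolvable}
Suppose that
\begin{gather}\label{overdetermined}
rm^2>(2m-1)(d-1)+d'-1.
\end{gather}
Then there exists an unsolvable system of type $(m,r,d,d')$.
\end{lemma}
\begin{proof}
The right-hand side of \eqref{overdetermined} is the dimension of $\prod_i\P(V_i)\times\prod_j\P(W_j)$. For each pair $(i,j)$ the bilinear forms on $V_i\times W_j$ have no common zero on this variety. So we can choose the $rm^2$ scalar equations one after another in such a way that each of them vanishes identically on no irreducible component of the zero set of the previous ones. Each step lowers the dimension of the zero set until it becomes empty, and by \eqref{overdetermined} the final zero set is empty.
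\end{proof}

\subsection{A lower bound for the Hilbert function}
Fix $k\ge 1$ and put
$$
t=\frac{d+k-1}{k},\qquad t'=\frac{d'+k-1}{k}.
$$
Define numbers $\rho_l$, for as long as they stay positive, by the rule
\begin{gather}\label{rho}
\rho_1=t,\qquad\rho_l=t-\frac{r\lfloor l/2\rfloor}{\rho_{l-1}}\quad(1<l<2m),\qquad\rho_{2m}=t'-\frac{rm}{\rho_{2m-1}}.
\end{gather}

\begin{lemma}\label{lemma:bound}
If $\rho_1,\ldots,\rho_{2m}$ are positive, then $R_{[k]}\ne 0$ for every system of type $(m,r,d,d')$.
\end{lemma}
\begin{proof}
Consider the complete bipartite graph with left vertices $V_1,\ldots,V_m$ and right vertices $W_1,\ldots,W_m$. For a vertex $u$ let $s_u$ and $s'_u$ be the dimensions of the spaces of forms of degrees $k$ and $k-1$ on the corresponding vector space. The ratio $t_u=s_u/s'_u$ equals $t'$ for $u=W_m$ and equals $t$ for the other vertices. For a set $S$ of vertices let $H(S)$ be the dimension of the component of $R$ that has degree $k$ at the vertices of $S$ and degree $0$ at the others.

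Let $v\notin S$. We estimate $H(S\cup v)$. The equations that do not involve $v$ leave a space of dimension $s_vH(S)$. The other equations that matter are the $r$ equations between $v$ and $u$, for each neighbour $u\in S$ of $v$. Each of them is multiplied by elements that have degree $k-1$ at $u$ and $v$ and degree $k$ on $S\setminus u$. Modulo the equations already imposed, these elements form a space of dimension at most $s'_us'_vH(S\setminus u)$. Therefore
$$
H(S\cup v)\ge s_vH(S)-r\sum_{u}s'_us'_vH(S\setminus u),
$$
where $u$ runs over the neighbours of $v$ in $S$. In terms of $g(S)=H(S)/\prod_{u\in S}s'_u$ this reads
\begin{gather}\label{recursion}
g(S\cup v)\ge t_vg(S)-r\sum_{u}g(S\setminus u).
\end{gather}

Call a set $T$ of $l$ vertices \emph{balanced} if it has $\lceil l/2\rceil$ left vertices and $\lfloor l/2\rfloor$ right vertices, and it does not contain $W_m$ unless $l=2m$. Call a vertex $v\in T$ \emph{removable} if $T\setminus v$ is balanced too. Thus the removable vertices are the left ones if $l$ is odd, the right ones if $l<2m$ is even, and only $W_m$ if $l=2m$. We prove by induction on $l$ that
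\begin{gather}\label{ratio}
g(T)\ge\rho_l\,g(T\setminus v)
\end{gather}
for every balanced set $T$ of size $l$ and every removable $v\in T$.

For $l=1$ this follows from \eqref{recursion} with $S=\emptyset$. Let $l>1$ and $S=T\setminus v$. The vertex $v$ has $\lfloor l/2\rfloor$ neighbours $u$ in $S$, and each of them is removable from $S$. By induction, $g(S\setminus u)\le g(S)/\rho_{l-1}$. Substituting this into \eqref{recursion} we get \eqref{ratio}.

Since $g(\emptyset)=1$, the value of $g$ on the set of all vertices is at least $\rho_1\cdots\rho_{2m}>0$.
\end{proof}

\subsection{The choice of parameters}

\begin{proposition}\label{proposition:systems}
There exists an unsolvable system of type $(m,r,d,d')$ with $R_{[k]}\ne 0$ in each of the following cases:
\begin{enumerate}
\item $(m,r,d,d')=(1,3,2,2)$ and $k=1$;
\item $(m,r,d,d')=(2,2,3,2)$ and $k=1$;
\item $(m,r,d,d')=(8,1,5,4)$ and $k=1$;
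\item $(m,r,d,d')=(16k^2,1,8k^2,8k^2)$ and $k\ge 1$ is arbitrary.
\end{enumerate}
\end{proposition}
\begin{proof}
In the four cases inequality \eqref{overdetermined} reads $3>2$, $8>7$, $64>63$ and $m^2>m^2-2m$. By Lemmas \ref{lemma:unsolvable} and \ref{lemma:bound}, it remains to check that the numbers \eqref{rho} are positive. Note that $t=d$ and $t'=d'$ when $k=1$.

In case (1) these numbers are $2,\frac12$. In case (2) they are $3,\frac73,\frac{15}{7},\frac{2}{15}$.

In case (3) we round down at each step and get the following lower bounds.
$$
\begin{array}{c|cccccccc}
l&1&2&3&4&5&6&7&8\\\hline
\rho_l\ge&5&4.8&4.7&4.5&4.5&4.3&4.3&4\\[6pt]
l&9&10&11&12&13&14&15&16\\\hline
\rho_l\ge&4&3.7&3.6&3.3&3.1&2.7&2.4&0.6
\end{array}
$$

In case (4) we have $t=t'\ge 8k$. If $\rho_{l-1}\ge 4k$, then $\rho_l\ge 8k-16k^2/(4k)=4k$. So $\rho_l\ge 4k$ for all $l$.
\end{proof}

\begin{remark}
In case (1) one can take the ideal $(x_1y_1,\,x_1y_2+x_2y_1,\,x_2y_2)$, which expresses the vanishing of the product of two binary linear forms. The element $x_1y_2$ is then a non-zero nilpotent.
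\end{remark}

\section{Proof of Theorems \ref{theorem:main} and \ref{theorem:order}}\label{section:proof of main}

It remains to find suitable $(m,r)$-families. We use the following standard facts (see \cite{ASS,CB}). The Euler form
$$
\langle a,b\rangle=\sum_ia_ib_i-\sum_{\alpha\colon s\to t}a_sb_t
$$
satisfies $\langle\dv X,\dv Y\rangle=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$. If $Q$ is Dynkin, then every non-negative vector $a$ with $\langle a,a\rangle=1$ is the dimension vector of an indecomposable representation. Moreover, for indecomposable $X$ and $Y$ at most one of the spaces $\Hom(X,Y)$ and $\Ext^1(X,Y)$ is non-zero. So in order to get an $(m,r)$-family for a Dynkin quiver it is enough to find non-negative vectors $a_1,\ldots,a_m,b_1,\ldots,b_m$ with
\begin{gather}\label{numerical}
\langle a_i,a_j\rangle=\langle b_i,b_j\rangle=\delta_{ij},\qquad\langle a_i,b_j\rangle=-r.
\end{gather}

We write $[P]=1$ if the statement $P$ is true and $[P]=0$ otherwise.

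\begin{lemma}\label{lemma:arm}
Let $v$ be an end vertex of a quiver of type $A_p$. The indicator vectors of the $p$ intervals containing $v$ can be numbered $\epsilon_1,\ldots,\epsilon_p$ in such a way that $\langle\epsilon_x,\epsilon_y\rangle=[x\le y]$.
\end{lemma}
\begin{proof}
Let $v=v_1,v_2,\ldots,v_p$ be the consecutive vertices, and let $\eta_x$ be the indicator vector of $\{v_1,\ldots,v_x\}$. We have $\langle\eta_x,\eta_x\rangle=1$. For $x<y$ we have
$$
\langle\eta_x,\eta_y\rangle=[v_{x+1}\to v_x],\qquad\langle\eta_y,\eta_x\rangle=[v_x\to v_{x+1}].
$$
Start with the list $(\eta_p)$. For $x=p-1,\ldots,1$ put $\eta_x$ at the beginning of the list if the arrow is $v_{x+1}\to v_x$, and at the end otherwise. The resulting list has the required property.
\end{proof}

\begin{lemma}\label{lemma:families}
For any orientation the following statements hold.
\begin{enumerate}
\item A quiver of type $A_{4m-1}$ has an $(m,1)$-family that consists of indecomposable representations whose supports contain the middle vertex.
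\item A quiver of type $D_{10}$ has a $(2,2)$-family.
\item A quiver of type $E_6$ has a $(1,3)$-family.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The quiver is the union of two arms of type $A_{2m}$ that share the middle vertex $v$. Apply Lemma \ref{lemma:arm} to both arms. Let $\gamma_{x,x'}$ be the vector whose restrictions to the first and the second arm are the vectors with numbers $x$ and $x'$. The Euler form of the quiver is the sum of the Euler forms of the arms minus the term of the vertex $v$. Hence
$$
\langle\gamma_{x,x'},\gamma_{y,y'}\rangle=[x\le y]+[x'\le y']-1.
$$
The vectors $a_i=\gamma_{m+i,\,2m+1-i}$ and $b_j=\gamma_{j,\,m+1-j}$ satisfy \eqref{numerical}.

(2) The quiver consists of an arm of type $A_8$ with an end vertex $v$ and of two leaves attached to $v$. For $x\ne x'$ let $\gamma_{x,x'}$ be the vector that equals $\epsilon_x+\epsilon_{x'}$ on the arm and equals $1$ at both leaves. Its value at $v$ is $2$. Each leaf, together with its arrow, contributes $1-2=-1$ to the Euler form of two such vectors. Hence
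$$
\langle\gamma_{x,x'},\gamma_{y,y'}\rangle=[x\le y]+[x\le y']+[x'\le y]+[x'\le y']-2.
$$
The vectors $a_1=\gamma_{5,8}$, $a_2=\gamma_{6,7}$, $b_1=\gamma_{1,4}$, $b_2=\gamma_{2,3}$ satisfy \eqref{numerical}.

(3) Let $v$ be the trivalent vertex and let $N$ be the indecomposable representation corresponding to the highest root, so that $\dim N_v=3$. An indecomposable injective representation of a tree quiver has dimension at most $1$ at each vertex. Therefore $N$ is not injective, and $N=\tau A_1$ for an indecomposable $A_1$, where $\tau$ is the Auslander--Reiten translation. Let $B_1$ be the indecomposable projective representation at $v$. The Auslander--Reiten formula gives
$$
\Ext^1(A_1,B_1)^*\cong\Hom(B_1,\tau A_1)=N_v.
$$
Finally, $\End A_1=\End B_1=\K$, because the quiver is Dynkin.
\end{proof}

Combining Lemma \ref{lemma:families} with Propositions \ref{proposition:chart} and \ref{proposition:systems}, we obtain non-reduced quiver Grassmannians for the types $E_6$, $D_{10}$ and $A_{31}$. For the type $A_{64k^2-1}$ we obtain a quiver Grassmannian with $\mN^k\ne 0$. A quiver Grassmannian does not change when the representation is extended by zero to a larger quiver. This proves Theorems \ref{theorem:main} and \ref{theorem:order}.

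\begin{remark}\label{remark:Euclidean}
For comparison we recall the standard example for non-Dynkin quivers. It suffices to consider a Euclidean quiver. If it is not an oriented cycle, let $S$ be a simple regular representation whose dimension vector is the null root $\delta$, and let $M$ be its non-split self-extension. A subrepresentation of $M$ of dimension $\delta$ has defect zero and no preinjective summands. So it is regular and coincides with $S$. Thus $\Gr_\delta(M)$ has one point, with the non-zero tangent space $\End S$. For an oriented cycle the same conclusion holds if we put $\K^2$ at each vertex, a unipotent Jordan block on one arrow and identity maps on the others.
\end{remark}

\section{Proof of Theorem \ref{theorem:Schubert}}\label{section:proof of Schubert}

Let $Q$ be the quiver of type $A_{4m-1}$ in which all arrows point towards the middle vertex $v$. Apply the construction of section \ref{subsection:construction} to the family from Lemma \ref{lemma:families}(1) and to a system from case (3) or (4) of Proposition \ref{proposition:systems}. We get a point $K\in\Gr_e(M)$ with $\mN(\Gr_e(M))_K^k\ne 0$.

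All arrows act injectively in the representations $A_i$ and $B_j$. Hence they act injectively in $K$, in $M/K$ and in $M$. So we can regard all the spaces $M_i$ as subspaces of $M_v$, and they form two chains, one for each arm. Let $G$ be the Grassmannian of $e_v$-dimensional subspaces of $M_v$. Let $\tX$ and $\tX'$ be the quiver Grassmannians obtained by restricting $M$ and $e$ to the two arms. By definition,
\begin{gather}\label{fibre product}
\Gr_e(M)=\tX\times_G\tX'.
\end{gather}

Choosing the subspaces $U_i$ one by one, starting from the outer end of the arm, we see that $\tX$ is an iterated Grassmann bundle. So it is smooth, projective and irreducible. Its image $X\subset G$ is closed and irreducible, and it is invariant under a Borel subgroup preserving the first chain. Therefore $X$ is a Schubert variety.

Let $\tX^\circ\subset\tX$ be the open subscheme on which the maps $M_i/U_i\to M_v/U_v$ are fibrewise injective for all vertices $i$ of the arm. Let $X^\circ\subset G$ be the locally closed subscheme on which, for these $i$, the cokernel of $M_i\to M_v/U_v$ is locally free of rank $(\dim M_v-e_v)-(\dim M_i-e_i)$. The projection $\tX^\circ\to X^\circ$ is an isomorphism of schemes, with the inverse given by $U_i=\ker(M_i\to M_v/U_v)$. In particular, $X^\circ$ is smooth. As a set it is the open part of $X$ on which the rank of each map $M_i\to M_v/U_v$ attains its upper bound $\dim M_i-e_i$. Hence $X^\circ$ is an open subscheme of the reduced variety $X$.

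Define $X'$, $\tX'^\circ$ and $X'^\circ$ in the same way for the second arm. Since the arrows act injectively in $M/K$, the point $K$ belongs to the open subscheme $\tX^\circ\times_G\tX'^\circ$ of \eqref{fibre product}. This subscheme is isomorphic to $X^\circ\cap X'^\circ$, which is open in $X\cap X'$. So the point $p=K_v$ has the required properties.

In case (3) of Proposition \ref{proposition:systems} we have $e_v=8+7\cdot 5+4=47$ and $\dim M_v-e_v=8\cdot 5+8=48$. Thus $G=\Gr(47,95)$, and the theorem is proved.

\section{Proof of Theorem \ref{theorem:degenerations}}\label{section:proof of degenerations}

The scheme $Fl^f_{n+1}$ is the quiver Grassmannian $\Gr_{(1,2,\ldots,n)}$ of a representation of dimension $(n+1,\ldots,n+1)$ of the equioriented quiver of type $A_n$. The following lemma allows us to adjust dimension vectors.

\begin{lemma}\label{lemma:padding}
Suppose that $\Gr_e(M)$ is not reduced. Then for any representation $P$ the schemes $\Gr_e(M\oplus P)$ and $\Gr_{e+\dv P}(M\oplus P)$ are not reduced.
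\end{lemma}
\begin{proof}
The morphism $U\mapsto U\oplus 0$ maps $\Gr_e(M)$ to the open subscheme of $\Gr_e(M\oplus P)$ on which the projection of the subrepresentation to $M$ is fibrewise injective. Taking the image of this projection gives a left inverse. Similarly, $U\mapsto U\oplus P$ maps $\Gr_e(M)$ to the open subscheme of $\Gr_{e+\dv P}(M\oplus P)$ on which the projection to $P$ is surjective. Taking the kernel gives a left inverse. In both cases every local ring of $\Gr_e(M)$ is a subring of a local ring of the larger scheme.
\end{proof}

By Theorem \ref{theorem:main}, the equioriented quiver of type $A_{31}$ has a non-reduced quiver Grassmannian $\Gr_e(M)$. Let $q=\max_i\dim M_i$ and let $n\ge 2q+31$. Place $M$ and $e$ on the vertices $q+1,\ldots,q+31$ of the equioriented quiver of type $A_n$ and extend them by zero. Then for all $1\le i\le n$ we have
$$
e_i\le i,\qquad\dim M_i-e_i\le n+1-i.
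$$
Choose representations $P$ and $P'$ with
$$
\dim P_i=i-e_i,\qquad\dim P'_i=n+1-i-(\dim M_i-e_i).
$$
The representation $M\oplus P\oplus P'$ has dimension $n+1$ at each vertex. By Lemma \ref{lemma:padding}, applied twice, the scheme $\Gr_{(1,2,\ldots,n)}(M\oplus P\oplus P')$ is not reduced. The theorem follows.

\section{Generic reducedness}\label{section:generic}

The next statement is probably known to experts. We prove it in order to show that our examples cannot be improved to examples with a generically non-reduced component.

\begin{proposition}\label{proposition:generic}
If $Q$ is a Dynkin quiver, then the smooth locus of $\Gr_e(M)$ is dense.
\end{proposition}
\begin{proof}
There are finitely many isomorphism classes of representations of dimension $e$. So the closed points $N\in\Gr_e(M)$ such that all closed points in some neighbourhood of $N$ are isomorphic to $N$ form a dense set. Take such a point. The subrepresentations isomorphic to $N$ form an irreducible set of dimension $\dim\Hom(N,M)-\dim\End N$, and this number is the local dimension of $\Gr_e(M)$ at $N$. In view of the exact sequence
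$$
0\to\End N\to\Hom(N,M)\to\Hom(N,M/N)\to\Ext^1(N,N)\to\Ext^1(N,M),
$$
it suffices to show that the last map is injective.

Suppose that it is not. Indecomposable representations of $Q$ have no self-extensions. So there are a decomposition $N=N_1\oplus N_2$, with $N_1$ indecomposable, and a non-split extension
$$
0\to N_2\to N'\xrightarrow{\pi}N_1\to 0
$$
whose class becomes zero in $\Ext^1(N_1,M)$. This means that the inclusion $N_2\to M$ extends to a homomorphism $\varphi\colon N'\to M$. Regard $\pi$ as a map to $M$. For general $\lambda\in\K$ the map $\varphi+\lambda\pi$ is injective, and its image tends to $N$ as $\lambda\to\infty$. But $N'$ is not isomorphic to $N$, because the extension does not split. This contradicts the choice of $N$.
\end{proof}

\end{document}
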